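\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}
\title{Weak memory effects and Lindblad dynamics at all times in quantum open systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou, Liang and Yi (Phys. Rev. A 91, 012109 (2015)) measure the memory of an open quantum system by the largest violation $N_M$ of the identity $T(t_2,t_0)=T(t_2,t_1)T(t_1,t_0)$. Since small violations could accumulate, it is not evident that a small $N_M$ justifies a Markovian model. We prove that it does for every time-homogeneous process of a $d$-level system. A single Lindblad equation reproduces the dynamical maps at all times with error at most $C_dN_M^{\alpha_d}$, where $\alpha_d>0$. No assumption is made on the environment, the coupling or the relaxation rates. If the master equation need not have the Lindblad form, the best error equals $N_M$ up to factors depending only on $d$. For Lindblad equations we show that necessarily $\alpha_d\le1/\lfloor d/2\rfloor$, and that a process can stay a constant distance from all of them while $N_M$ is exponentially small in $d$.
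\end{abstract}
\maketitle

\section{Introduction}

An open quantum system is commonly modeled by a Lindblad equation with constant coefficients \cite{GKS,Lindblad}. Real environments have some memory, and many quantities have been designed to measure it. They use the distance to Markovian dynamics \cite{WECC,Utagi}, the revival of distinguishability \cite{BLP}, the failure of completely positive divisibility \cite{RHP}, or multi-time correlations \cite{Pollock}.

The measure $N_M$ of Hou, Liang and Yi \cite{HLY} is especially direct. It records how much the evolution can change when the environment is reset once. It has since been applied to dynamical decoupling \cite{HZLY}, and a related operational divisibility was analyzed in Ref.~\cite{Milz}. For a decaying qubit, Ref.~\cite{HLY} found that $N_M$ is always positive and that a Markovian master equation works well when $N_M$ is small. It gave no error bound, and the obvious one is weak: $n$ resets cause an error of order $nN_M$, which says nothing at long times. This raises three questions. Does a small $N_M$ always imply that one master equation is accurate forever? Can this equation be taken in Lindblad form? How does its error depend on $N_M$?

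The closest results known to us are of three kinds. First, Merkli \cite{Merkli} and Ikeuchi and Mori \cite{IM} obtained time-uniform error bounds for Lindblad equations, under assumptions on the bath and the weakness of the coupling. Second, Kazhdan \cite{Kazhdan} showed that approximate unitary representations of amenable groups are close to exact ones, and Johnson \cite{Johnson} proved related results for scalar functionals and for amenable Banach algebras. These do not cover semigroups of dissipative channels. Third, Kitaev \cite{Kitaev} analyzed a single channel $\Phi$ with $\|\Phi^2-\Phi\|\le\eta$, and Li, Lin and Ragone \cite{LLR} proved that it is within $O(\eta^{1/3})$ of an idempotent channel when the number of slow modes is bounded. This describes one metastable plateau. The reduced dynamics of Ref.~\cite{LLR} has an error bound that grows with the number of steps, and the perturbative Lindblad reductions of Ref.~\cite{GSTV} have finite-time bounds.

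We address the three questions for arbitrary time-homogeneous processes. Let $\Delta_L$ be the smallest error, over the whole time axis, of a time-independent Lindblad equation. Let $\Delta_0$ be the same quantity without the requirement of Lindblad form. Our main result is that, for a $d$-level system,
\begin{equation}
\tfrac25N_M\le\Delta_0\le C_dN_M,\qquad
\tfrac23N_M\le\Delta_L\le C_dN_M^{\alpha_d},
\end{equation}
with $C_d$ and $\alpha_d>0$ depending on $d$ alone. The process may have arbitrarily fast oscillations, conserved quantities, and several widely separated relaxation times. We also prove that $\alpha_d\le1/\lfloor d/2\rfloor$. This holds even with only two slow modes, where rounding a single plateau has the fixed exponent $1/3$ of Ref.~\cite{LLR}.

Section II fixes the setting and collects standard facts. Section III proves the bound on $\Delta_0$ and constructs a Lindblad equation for the first relaxation time scale. Section IV extends this equation to all times. Section V treats three examples, including the limits on $\alpha_d$, and Sec.~VI concludes.

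\section{Dynamics of open quantum systems}

Let the total Hamiltonian be time independent and the initial state $\rho_E$ of the environment be stationary. The memoryless map of Ref.~\cite{HLY} then satisfies $T(t_2,t_1)=T(t_2-t_1)$, where
\[
T(t)\rho=\Tr_E\big[e^{-iH_{\rm tot}t}(\rho\otimes\rho_E)e^{iH_{\rm tot}t}\big].
\]
We use only that $T(t)$, $t\ge0$, is a continuous family of channels on the $d\times d$ matrices $M_d$ with $T(0)=\id$. Any such family is called a \emph{process}.

Maps are measured in the diamond norm $\|\cdot\|$, which is submultiplicative and equals $1$ on channels. Put
\begin{equation}
\eps(T)=\sup_{s,t\ge0}\|T(s+t)-T(s)T(t)\|.
\end{equation}
The measure $N_M$ is the same supremum for the trace distance of normalized Choi matrices. The usual comparison of the two norms gives
\begin{equation}
2N_M\le\eps(T)\le2dN_M .\label{eq:norms}
\end{equation}
The two approximation errors are
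\begin{equation}
\Delta_0(T)=\inf_A\sup_{t\ge0}\|T(t)-e^{tA}\|,\qquad
\Delta_L(T)=\inf_L\sup_{t\ge0}\|T(t)-e^{tL}\|.
\end{equation}
Here $e^{tA}$ must preserve trace and Hermiticity, and $L$ must be a Lindblad generator.

Our induction also involves block algebras $\cA=\bigoplus_jM_{d_j}$, of dimension $\nu=\sum_jd_j^2$. A Hermiticity-preserving map on $\cA$ is a real $\nu\times\nu$ matrix, with trace $\tr$ and determinant $\det$. A Lindblad generator on $\cA$ has the form
\begin{equation}
L\rho=-i[H,\rho]+\Psi(\rho)-\tfrac12\{\Psi^*(I),\rho\},\label{eq:L}
\end{equation}
where $H=H^\dagger\in\cA$, the map $\Psi:\cA\to\cA$ is completely positive, and $\Psi^*$ is its adjoint. We call $L$ \emph{Hamiltonian} if one can take $\Psi=0$. The constants $c,C>0$ and those in $O(\cdot)$ depend only on the dimension unless stated otherwise. We need five facts.

\smallskip
(a) The maps (\ref{eq:L}) are exactly the generators of continuous semigroups of channels on $\cA$ \cite{GKS,Lindblad,CE}. They form a closed convex semialgebraic cone, which contains $\Phi-\id$ for every channel $\Phi$. For two of them, Duhamel's formula gives $\|e^{tL}-e^{tL'}\|\le t\|L-L'\|$.

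\smallskip
(b) Choose Kraus operators of $\Psi$ that each map one block into one block. By changing $H$, those that map a block to itself can be made traceless. Take $H$ traceless on each block as well. Then $\tr L=-\sum_jd_j\Tr[\Psi^*(I)_j]$, so $\|\Psi\|=\|\Psi^*(I)\|_\infty\le|\tr L|$. Hence $\tr L\le0$, and $D=-i[H,\cdot\,]$ satisfies
\begin{equation}
\|L-D\|\le2|\tr L|,\qquad \|H\|_\infty+\|\Psi\|\le C\|L\|.\label{eq:trace}
\end{equation}

\smallskip
(c) Let $P$ be the spectral projection of a Lindblad generator onto its eigenvalues with zero real part. Then $P$ is a channel. Moreover, the Hilbert space can be decomposed so that the range of $P$ is $0\oplus\bigoplus_j(M_{m_j}\otimes\sigma_j)$, with faithful states $\sigma_j$ \cite[Ch.~6]{Wolf}. (For a block algebra, apply this theorem to $e^L$ composed with the pinching onto $\cA$.) On $\cB=\bigoplus_jM_{m_j}$ define
\[
\iota(x)=0\oplus\bigoplus_jx_j\otimes\sigma_j,\qquad
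\varphi(x)=0\oplus\bigoplus_jx_j\otimes I .
\]
Both maps take values in $\cA$, because $\varphi(x)=\iota(x)\iota(I)^{-1}$ with the inverse taken on the support. We have $\varphi^*\iota=\id$. The maps $\iota$ and $\pi=\varphi^*P$ are channels, with $\pi\iota=\id$ and $\iota\pi=P$.

Given a Lindblad generator $G$ on $\cB$ with data $(H,\Psi)$ as in (b), let $\widehat G$ be the Lindblad generator on $\cA$ with data $(\varphi(H),\iota\Psi\varphi^*)$. Since $\varphi(x)\iota(y)=\iota(xy)=\iota(x)\varphi(y)$ and $\iota^*(I)=I$,
\begin{equation}
\widehat G\,\iota=\iota\,G,\qquad\|\widehat G\|\le C\|G\|.\label{eq:lift}
\end{equation}
The constant does not depend on the $\sigma_j$.

\smallskip
(d) Let $\|Z\|\le K$, and let the circle $|z|=r<1$ have distance at least $\delta$ from the spectrum of $Z$. Cramer's rule bounds the resolvent on this circle. By Cauchy's formula, the spectral projection $Q$ onto the eigenvalues inside satisfies
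\[
\|Z^kQ\|\le Cr^k\quad(k\ge0),\qquad \|[Q,Y]\|\le C\|[Z,Y]\|\quad\text{for all }Y,
\]
with $C=C(\nu,K,\delta)$. If $Z$ is real, so is $Q$.

\smallskip
(e) If $\|e^{tA}-\id\|\le1/2$ on $[0,u]$, then $uA=\log e^{uA}$, with the logarithm given by its power series. Indeed, $t\mapsto\log e^{tA}$ has derivative $A$. In particular $\|A\|\le1/u$.

\section{Master equations with and without the Lindblad form}

Call a continuous family $T(t)$, $t\ge0$, an \emph{$\eps$-family} if
\[
\|T(0)-\id\|\le\eps,\qquad\|T(s+t)-T(s)T(t)\|\le\eps\quad(s,t\ge0).
\]
Such a family need not be differentiable, so we smooth it. Averaging is the basic device of Refs.~\cite{Kazhdan,Johnson}; here it is done over a finite window. For a trial generator $A$ and $\tau>0$, let
\begin{equation}
X(s)=e^{-sA}T(s)-\id,\qquad F(t)=\frac1\tau\int_0^\tau e^{-sA}T(s+t)\,ds,\qquad W=F(0).
\end{equation}
Thus $W-\id$ is the mean of $X$ over $[0,\tau]$. Writing $F(t)=\tau^{-1}e^{tA}\int_t^{t+\tau}e^{-sA}T(s)\,ds$, we find $\dot F=AF+[e^{-\tau A}T(\tau+t)-T(t)]/\tau$. With $\kappa=\max_{0\le s\le\tau}\|e^{-sA}\|$, it follows that for all $t\ge0$
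\begin{equation}
\|F(t)-WT(t)\|\le\kappa\eps,\qquad
\Big\|\dot F(t)-AF(t)-\frac{X(\tau)}{\tau}T(t)\Big\|\le\frac{\kappa\eps}{\tau}.\label{eq:F}
\end{equation}

\subsection{Type I: general time-independent generator}

\noindent\textbf{Theorem 1.} \emph{Every process on $M_d$ satisfies $\eps(T)/5\le\Delta_0(T)\le C_d\,\eps(T)$.}

\smallskip
\noindent\emph{Proof.} If $\|T(t)-e^{tA}\|\le\delta\le2$ for all $t$, then $\eps(T)\le\delta+(1+\delta)\delta+\delta\le5\delta$. Since $A=0$ achieves $\delta=2$, this gives the lower bound.

For the upper bound we prove the following by induction on $\nu$, using the Euclidean operator norm. \emph{For every $\eps$-family of real $\nu\times\nu$ matrices with $\|T(t)\|\le K$, there is a real $A$ with $\sup_t\|T(t)-e^{tA}\|=O(\eps)$.} In this proof, constants may depend on $\nu$ and $K$. We may assume that $\eps$ is below any fixed constant, since otherwise $A=0$ works.

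Let $\tau_*\in(0,\infty]$ be the first time at which $\det T(t)=1/2$. Up to that time, $\|T(t)^{-1}\|\le K_1$ for a constant $K_1$. Suppose that some $A$ and some finite $\tau\le\tau_*$ satisfy
\begin{equation}
\|T(t)-e^{tA}\|\le1/(4K_1)\quad\text{on }[0,\tau].\label{eq:coarse}
\end{equation}
Then $\kappa\le2K_1$, $\|X(s)\|\le1/2$ on $[0,\tau]$, and $\|W^{-1}\|\le2$. Put $A_1=A+X(\tau)W^{-1}/\tau$. On $[0,2\tau]$ we have $\|e^{tA}\|=O(1)$. Since $\|A_1-A\|\le1/\tau$, Gronwall's inequality gives $\|e^{tA_1}\|=O(1)$ there too. By Eq.~(\ref{eq:F}), $\dot F=A_1F+O(\eps/\tau)$. Hence $F(t)=e^{tA_1}W+O(\eps)$, that is,
\begin{equation}
T(t)=\exp(tW^{-1}A_1W)+O(\eps)\quad\text{on }[0,2\tau].
\end{equation}
The constant depends on neither $A$ nor $\tau$. For small $\eps$, the new generator therefore satisfies the bound (\ref{eq:coarse}) on the doubled interval, and we can repeat the step without accumulating error. To start, take $A=0$ and a small $\tau$, of the form $2^{-j}\tau_*$ if $\tau_*$ is finite.

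If $\tau_*=\infty$, we obtain generators with error $O(\eps)$ on arbitrarily long intervals. They are bounded, by (e) and the continuity of $T$ at $0$. Any limit point proves the claim.

If $\tau_*<\infty$, we obtain a generator $A$ with error $O(\eps)$ on $[0,\tau_*]$. The matrix $Z=T(\tau_*)$ has an eigenvalue of modulus at most $2^{-1/\nu}$. Choose $r\in(2^{-1/\nu},1)$ at distance at least $(1-2^{-1/\nu})/(2\nu+2)$ from $1$ and from the moduli of all eigenvalues of $Z$. Let $Q\ne0$ be the projection in (d). Since $\|[Z,T(t)]\|\le2\eps$, we have $[Q,T(t)]=O(\eps)$ for all $t$.

If $Q\ne\id$, then $T(t)$ is block diagonal up to $O(\eps)$. Its two diagonal blocks are bounded $O(\eps)$-families of smaller dimension, and the induction hypothesis applies to both.

If $Q=\id$, which is always so for $\nu=1$, choose $k=O(1)$ with $\|Z^k\|\le1/4$ and put $u=k\tau_*$. Since $T(t)=T(t/k)^k+O(\eps)$, the error $E(t)=T(t)-e^{tA}$ is $O(\eps)$ on $[0,u]$, and $\|e^{uA}\|\le1/2$. The recursion $E(u+t)=e^{uA}E(t)+O(\eps)$ then gives $E(t)=O(\eps)$ for all $t$. This completes the induction.

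For a process, the real matrix $A$ preserves Hermiticity, and it remains to restore the trace. The semigroup $e^{tA}$ is bounded, so the time average of $\Tr\circ e^{tA}$ converges to a functional $\ell$. It satisfies $\ell\circ A=0$ and $\ell=\Tr+O(\eps)$. The map $S\rho=\rho+[\ell(\rho)-\Tr\rho]I/d$ obeys $S=\id+O(\eps)$ and $\Tr\circ S=\ell$. Thus $SAS^{-1}$ is the required generator. \hfill$\square$

\subsection{Type II: Lindblad generator}

The splitting by $Q$ destroys complete positivity, so Lindblad generators need another construction. We begin with the first time scale on which dissipation is visible. The generator below is a finite difference in a rotating frame, as in coarse-grained master equations \cite{SB}. Both the frame and the window are determined by $T$.

\smallskip
\noindent\textbf{Lemma 1.} \emph{Let $T$ be an $\eps$-family of channels on $\cA$, with $\eps>0$ sufficiently small. Either $\sup_t\|T(t)-e^{tD}\|\le\sqrt\eps$ for a Hamiltonian generator $D$, or there are $\gamma>0$, a Hamiltonian generator $D$ and a Lindblad generator $B$ with}
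\begin{equation}
\|B\|\le\gamma,\qquad\tr B\le-c\gamma,\qquad
\|T(t)-e^{t(D+B)}\|\le3\sqrt\eps\,(1+\gamma t)\quad(t\ge0).\label{eq:first}
\end{equation}

\noindent\emph{Proof.} Put $a=\sqrt\eps$. Call $\tau$ admissible if some Hamiltonian $D$ satisfies $\|T(t)-e^{tD}\|\le a$ on $[0,\tau]$. All small $\tau$ are admissible. If every $\tau$ is, then the generators remain bounded as $\tau\to\infty$ by (e), and a limit point gives the first alternative.

Otherwise choose an admissible $\tau$ such that $2\tau$ is not admissible, and use Eq.~(\ref{eq:F}) with $A=D$ and $\kappa=1$. For $s\le\tau$, the map $X(s)$ is a Lindblad generator of norm at most $a$. Set $B=X(\tau)/\tau$ and $\gamma=a/\tau$. We have $\|F-T\|\le a+\eps\le2a$, and therefore $\|\dot F-(D+B)F\|\le3\eps/\tau$. Duhamel's formula gives
\begin{equation}
\|F(t)-e^{t(D+B)}W\|\le3\eps t/\tau .\label{eq:FW}
\end{equation}
Together with $\|W-\id\|\le a$, this proves the last bound in Eq.~(\ref{eq:first}).

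It remains to bound $x=-\tr X(\tau)$ from below. For $s\le\tau$ we have $\det T(s)=1+\tr X(s)+O(\eps)>0$. The determinant of a channel has modulus at most $1$, so $T(\tau)=T(\tau-s)T(s)+O(\eps)$ implies $\det T(\tau)\le\det T(s)+O(\eps)$. Hence $|\tr X(s)|\le x+O(\eps)$.

Apply Eq.~(\ref{eq:trace}) to the Lindblad generators $W-\id$ and $D+B$. It gives Hamiltonian generators $D'=O(a)$ and $D''$ such that $W=e^{D'}+O(x+\eps)$ and $D+B=D''+O(x/\tau)$. By Eqs.~(\ref{eq:F}) and (\ref{eq:FW}),
\[
T(t)=e^{-D'}e^{tD''}e^{D'}+O(x+\eps)\quad\text{on }[0,2\tau].
\]
The first term is a Hamiltonian evolution. Since $2\tau$ is not admissible, $C(x+\eps)>a$. For small $\eps$ this gives $x\ge ca$. \hfill$\square$

\smallskip
The next lemma will let us join successive time scales. Its constants do not depend on the size of the Hamiltonian.

\smallskip
\noindent\textbf{Lemma 2.} \emph{Let $L$ be a Lindblad generator and $D$ a Hamiltonian generator on a block algebra. Suppose $\|e^{tL}-e^{tD}\|\le\eta$ on $[0,u]$, with $\eta$ sufficiently small. Then some unitary channel $U=\id+O(\eta)$ satisfies $\|ULU^{-1}-D\|=O(\eta/u)$.}

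\smallskip
\noindent\emph{Proof.} We have $e^{u\,\tr L}=\det e^{uL}=1-O(\eta)$. By Eq.~(\ref{eq:trace}), $L=D'+O(\eta/u)$ with $D'$ Hamiltonian, and so $e^{tD'}=e^{tD}+O(\eta)$ on $[0,u]$.

Work in one block $M_k$, and let $H,H'$ be the traceless Hamiltonians of $D,D'$. Conjugation by $v(t)=e^{itH}e^{-itH'}$ is $O(\eta)$-close to the identity, so $v(t)$ is $O(\eta)$-close to a scalar. Since $\det v(t)=1$, this scalar can be taken to be a $k$th root of unity, and by continuity it is $1$. The mean $w=u^{-1}\int_0^uv(t)\,dt$ therefore satisfies
\[
w=I+O(\eta),\qquad Hw-wH'=\frac{v(u)-I}{iu}=O(\eta/u).
\]
This relation and its adjoint give $[H',w^\dagger w]=O(\eta/u)$. The binomial series then gives $[H',(w^\dagger w)^{-1/2}]=O(\eta/u)$. So the unitary $y=w(w^\dagger w)^{-1/2}=I+O(\eta)$ obeys $Hy-yH'=O(\eta/u)$. Take $U\rho=y\rho y^\dagger$ in each block. \hfill$\square$

\section{Lindblad dynamics at all times}

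\noindent\textbf{Theorem 2.} \emph{For each $d$ there are $C_d<\infty$ and $\alpha_d>0$ such that every process on $M_d$ satisfies}
\begin{equation}
\eps(T)/3\le\Delta_L(T)\le C_d\,\eps(T)^{\alpha_d}.\label{eq:main}
\end{equation}

The generator of Lemma 1 can have entirely wrong slow rates. We first change it so that these rates are exactly zero. The modes that then survive form a smaller quantum system, whose true dynamics we find by induction and put back. Successive elimination of time scales is familiar from perturbed Markov chains \cite{CWSC}, and reduction to slow modes from quantum metastability \cite{MGLG,GSTV}. Here no generator or perturbation parameter is given in advance.

\smallskip
\noindent\emph{Proof.} The lower bound follows as in Theorem 1, using $\|e^{tL}\|=1$.

For the upper bound, fix a sequence $\eps_n\in(0,1)$ tending to zero. Call a sequence \emph{negligible} if it is $O(\eps_n^c)$ for some $c>0$, and \emph{moderate} if it is $O(\eps_n^{-c})$ for every $c>0$. In these two definitions the constants may depend on the sequence. Positive powers of a negligible sequence are negligible, and so is its product with a moderate one. The sequence $\log(1/\eps_n)$ is moderate.

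Every sequence $x_n\in[0,\infty]$ has a subsequence on which either $x_n$ is negligible or $1/x_n$ is moderate. To see this, make $\log x_n/\log\eps_n$ converge in $[-\infty,\infty]$ and distinguish whether the limit is positive. We pass to subsequences finitely many times and usually omit $n$. The symbol $\approx$ denotes a negligible difference, uniformly over the times concerned.

\smallskip
\noindent\textbf{Claim.} \emph{Let $T_n$ be $\delta_n$-families of channels on a fixed block algebra $\cA$, with $\delta_n$ negligible. Along a subsequence there are Lindblad generators $L_n$ such that $T_n(t)\approx e^{tL_n}$ for all $t\ge0$.}

\smallskip
The claim implies the theorem. If no pair $(C_d,\alpha_d)$ worked, there would be processes with $\Delta_L(T_n)>n\eps_n^{1/n}$, where $\eps_n=\eps(T_n)$. Here $\eps_n>0$ by (a), and $\eps_n\to0$ because $\Delta_L\le2$. The claim gives $\Delta_L(T_n)=O(\eps_n^c)$ along a subsequence, a contradiction.

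We prove the claim by induction on $\nu=\dim\cA$. The case $\nu=1$ is trivial. Apply Lemma 1, increasing $\delta_n$ to make it positive if necessary. If the first alternative holds infinitely often, we are done. Otherwise rescale time for each $n$ so that $\gamma=1$; this affects neither the hypothesis nor the conclusion. Say that a generator $L$ \emph{tracks} $T$ if $\|T(t)-e^{tL}\|\le\eta(1+t)$ for all $t\ge0$, with $\eta$ negligible. Then $D+B$ tracks $T$, with $\|B\|\le1$ and $\tr B\le-c$.

\smallskip
\noindent\emph{Step 1: averaging over fast oscillations.} This step is a partial version of the secular approximation \cite{Davies}. After a unitary change of basis in each block, the Hamiltonian of $D$ is diagonal, with vector of entries $h$. Consider the elementary map that sends the matrix unit $\ket k\bra l$ of $\cA$ to $\ket i\bra j$ and the other units to zero. It is an eigenvector of $[D,\cdot\,]$, with eigenvalue $-i\omega(h)$, where
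\[
\omega(h)=h_i-h_j-h_k+h_l .
\]
There are finitely many such linear forms $\omega$. Along a subsequence each is either \emph{slow}, meaning that $|\omega(h)|$ is moderate, or \emph{fast}, meaning that $1/|\omega(h)|$ is negligible.

Let $h^0$ be the orthogonal projection of $h$ onto the common kernel of the slow forms. Then $|h-h^0|\le C\max_{\rm slow}|\omega(h)|$ is moderate. Hence $1/|\omega(h^0)|$ is negligible for each fast form, while $\omega(h^0)=0$ for each slow form. Let $D_0$ be the Hamiltonian generator with diagonal $h^0$. For large $n$, the space $\mathcal C$ of maps commuting with $D_0$ is spanned by the elementary maps with slow forms, so it does not depend on $n$.

The Lindblad generator $B_1=D+B-D_0$ has moderate norm. Let $\bar B$ be the long-time average of $e^{-sD_0}B_1e^{sD_0}$. By (a), it is a Lindblad generator. It lies in $\mathcal C$, has moderate norm, and has trace $\tr B$. The difference $B_1-\bar B$ has only fast components, so it equals $[D_0,S]$ for a negligible $S$. Consequently
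\[
(\id+S)(D_0+B_1)-(D_0+\bar B)(\id+S)=SB_1-\bar BS .
\]
Duhamel's formula gives
\[
\|e^{t(D_0+B_1)}-e^{t(D_0+\bar B)}\|\le2\|S\|+t\|SB_1-\bar BS\|.
\]
Thus $D_0+\bar B$ tracks $T$.

\smallskip
\noindent\emph{Step 2: setting the slow rates to zero.} For a Lindblad generator, let $0=r_1\le\dots\le r_\nu$ be the negatives of the real parts of its eigenvalues. The rates of $\bar B$ sum to at least $c$. Along a subsequence there is therefore a fixed $m$, with $1\le m<\nu$, such that $r_m(\bar B)$ is negligible and $1/r_{m+1}(\bar B)$ is moderate.

We use the \L ojasiewicz inequality \cite[Cor.~2.6.7]{BCR}. It states that if $f_1,f_2$ are continuous semialgebraic functions on a compact semialgebraic set, and $f_2$ vanishes wherever $f_1$ does, then $|f_2|\le C|f_1|^\theta$ for some $C,\theta>0$. Take the set of Lindblad generators in $\mathcal C$ with Euclidean norm $\|\cdot\|_2$ at most $1$. Let $f_1=r_m$, and let $f_2$ be the Euclidean distance to the zeros of $f_1$ in this set, which include the zero generator. None of these objects depends on $n$.

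Apply the inequality to $\bar B/M$, where $M=\max(1,\|\bar B\|_2)$ is moderate. We obtain a Lindblad generator $B_2\in\mathcal C$ with
\[
r_m(B_2)=0,\qquad\|B_2-\bar B\|\le CM\,[r_m(\bar B)/M]^\theta .
\]
The right side is negligible. The eigenvalues of $B_2$ and $\bar B$ can be matched within $CM^{1-1/\nu}\|B_2-\bar B\|^{1/\nu}$ \cite[Sec.~VIII.1]{Bhatia}, which is also negligible. So $1/g$ is moderate, where $g=r_{m+1}(B_2)$.

Put $L_1=D_0+B_2$. It tracks $T$ by (a). Its two terms commute and $D_0$ has imaginary spectrum, so $L_1$ has the same rates as $B_2$. Let $P$ be its spectral projection from (c), which has rank $m$. The channel $Z=e^{L_1/g}$ has $m$ eigenvalues of modulus $1$, and the others have modulus at most $1/e$. Also $Z\approx T(1/g)$, so $[Z,T(t)]\approx0$ for all $t$. Apply (d) with $r=1/2$ and $Q=\id-P$, and define the moderate time $u=\lceil\log_2(1/\eps_n)\rceil/g$. We get $e^{uL_1}(\id-P)=O(\eps_n)$, and hence
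\begin{equation}
T(t)\approx e^{tL_1}\ \ (0\le t\le u),\qquad PT(u)\approx T(u),\qquad PT(t)\approx T(t)P\ \ (t\ge0).\label{eq:three}
\end{equation}
The last relation holds at all times, including those at which $L_1$ is no longer accurate.

\smallskip
\noindent\emph{Step 3: the smaller system.} Take $\cB$, $\iota$ and $\pi$ from (c). There are finitely many block algebras of dimension $m$, so $\cB$ is fixed along a subsequence. The channels $T'(t)=\pi T(t)\iota$ satisfy $T'(0)\approx\id$. By Eq.~(\ref{eq:three}) and $P\iota=\iota$,
\[
T'(s)T'(t)=\pi T(s)PT(t)\iota\approx\pi T(s)T(t)\iota\approx T'(s+t).
\]
Since $m<\nu$, the induction hypothesis gives a Lindblad generator $L_2$ on $\cB$ with $T'(t)\approx e^{tL_2}$ for all $t\ge0$.

\smallskip
\noindent\emph{Step 4: joining the generators.} The range of $P$ is invariant under $L_1$, so $L_1\iota=\iota D_1$ with $D_1=\pi L_1\iota$. This map generates the channels $\pi e^{tL_1}\iota$ and has imaginary spectrum. Its trace is real, hence zero, so $D_1$ is Hamiltonian by Eq.~(\ref{eq:trace}).

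On $[0,u]$ we have $e^{tL_2}\approx T'(t)\approx e^{tD_1}$. By Lemma 2, we may conjugate $L_2$ by a unitary channel $U\approx\id$ so that $u\|L_2-D_1\|$ becomes negligible. This preserves $T'(t)\approx e^{tL_2}$ for all $t$. Because $D_1$ is Hamiltonian, $G=L_2-D_1$ is a Lindblad generator. Define the Lindblad generator
\[
L=L_1+\widehat G .
\]
By Eq.~(\ref{eq:lift}), $u\|L-L_1\|$ is negligible, so $e^{tL}\approx T(t)$ on $[0,u]$. The same equation gives the exact identity $L\iota=\iota L_2$. Therefore, uniformly in $s\ge0$,
\begin{align*}
e^{(s+u)L}&\approx e^{sL}PT(u)=\iota\,e^{sL_2}\pi T(u)\approx PT(s)PT(u)\\
&\approx T(s)PT(u)\approx T(s)T(u)\approx T(s+u).
\end{align*}
This proves the claim and the theorem. \hfill$\square$

\section{Examples}

\subsection{A qubit decaying into the vacuum}

In the model of Ref.~\cite{HLY}, $T(t)$ is amplitude damping with an amplitude $c(t)$ satisfying $\dot c(t)=-\int_0^tf(t-s)c(s)\,ds$. Here $f$ is the bath correlation function, and $|f(t)|\le f(0)=\int J(\omega)\,d\omega$.

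The positivity of $N_M$, found there for two spectral densities, holds whenever $0<f(0)<\infty$. It follows from a quantitative form of the Zeno argument \cite{MS}. Let $\delta(t)=\|T(t)-\id\|$, $b^2=2f(0)$ and $\eps=\eps(T)$. The excited state and the Kraus form of $T(t)$ give
\[
2(1-|c(t)|^2)\le\delta(t)\le4|1-c(t)|\le b^2t^2 .
\]
Splitting $t$ into $n$ parts gives $\delta(t)\le(n-1)\eps+b^2t^2/n$. Taking $n=\lceil bt/\sqrt\eps\rceil$, or $n\to\infty$ if $\eps=0$, we find $\delta(t)\le2bt\sqrt\eps$. By Eq.~(\ref{eq:norms}),
\begin{equation}
N_M\ge\sup_{t>0}\frac{(1-|c(t)|^2)^2}{8f(0)t^2}>0.\label{eq:floor}
\end{equation}

For the Lorentzian spectrum, $f(t)=\frac12\gamma_0\lambda e^{-\lambda t}$. If $R=\gamma_0/\lambda<1/2$, then
\[
c(t)=\frac{\mu_+e^{-\mu_-t}-\mu_-e^{-\mu_+t}}{\mu_+-\mu_-},\qquad\mu_\pm=\frac\lambda2\big(1\pm\sqrt{1-2R}\big).
\]
As $R\to0$, we have $c(t)=e^{-\mu_-t}+O(R)$ uniformly, so $\Delta_L=O(R)$. Equation~(\ref{eq:floor}) at $t=1/\gamma_0$ bounds $N_M$ below by a constant times $R$. Thus $N_M$, $\Delta_0$ and $\Delta_L$ are all of exact order $R$. The next two examples show that this proportionality fails in general.

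\subsection{A qubit with a slightly negative rate}

For small $\eta>0$, let $T(t)$ multiply the Bloch components by
\[
\lambda_x=\lambda_y=e^{-t},\qquad\lambda_z=\max\{e^{-(2+\eta)t},\,2e^{-t}-1\}.
\]
This is a channel because $2\lambda_x-1\le\lambda_z\le1$. It is a variant of the Pauli evolutions with a negative rate in Ref.~\cite{Hall}. Let $A$ have Bloch matrix $\mathrm{diag}(-1,-1,-2-\eta)$. Since
\[
2e^{-t}-1-e^{-(2+\eta)t}\le e^{-2t}(\eta t-t^2)\le\eta^2/4,
\]
we have $T(t)=e^{tA}+O(\eta^2)$ uniformly, and so $\eps(T)=O(\eta^2)$.

The Bloch matrix of any qubit Lindblad generator obeys $L_{zz}-L_{xx}-L_{yy}\ge0$, because this combination is four times a diagonal entry of its positive coefficient matrix. For $A$ it equals $-\eta$, so $\|L-A\|\ge c\eta$. By (e), a sufficiently small distance $\delta$ between $e^{tL}$ and $e^{tA}$ on a fixed short interval implies $\|L-A\|=O(\delta)$. Hence every Lindblad equation has an error of order at least $\eta$, already on that interval. This shows that $\alpha_2\le1/2$. It also shows that the square root in Lemma 1 is optimal, since its proof with $\eps=C\eta^2$ gives $\gamma=O(1)$ for this process.

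\subsection{Two wells separated by a barrier}

\noindent\textbf{Theorem 3.} \emph{Let $d\ge2$, $k=\lfloor d/2\rfloor$, $0<q\le1/4$ and $t_0=2k\ln(4/q)$. If $t_0q^k\le1/12$, there is a process on $M_d$ with}
\begin{equation}
\eps(T)\le12k\,t_0\,q^k,\qquad\Delta_L(T)\ge\frac{q}{2e}.
\end{equation}

Letting $q\to0$ shows that Eq.~(\ref{eq:main}) requires $\alpha_d\le1/\lfloor d/2\rfloor$. Taking $q=1/4$ and $d\ge10$ gives $\eps(T)\le67k^24^{-k}$ and $\Delta_L(T)\ge1/(8e)$.

\smallskip
\noindent\emph{Proof.} Label $2k$ basis states by a well $a=\pm$ and a height $0\le i<k$, and consider the following Markov chain. With probability $1-q$ it \emph{falls} from $(a,i)$ to $(a,0)$. With probability $q$ it \emph{climbs} to $(a,i+1)$, or to $(-a,k-1)$ if $i=k-1$. For odd $d$, both moves send the remaining state to $(+,0)$. Denote the transition probabilities by $p(y|x)$, and set
\[
\Phi(\rho)=\sum_{x,y}p(y|x)\rho_{xx}\ket y\bra y,\qquad G=\Phi-\id,\qquad T(t)=e^{\min(t,t_0)G}.
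\]

To bound $\eps(T)$, compare a random word of $2k+1$ moves with the word obtained by deleting its middle move. Suppose that neither contains $k$ consecutive climbs. Then the two paths agree up to the first fall and never change wells afterwards. They also end with the same number of climbs after the last fall, so their endpoints agree. The exceptional event has probability at most $(2k+3)q^k\le5kq^k$. Thus $\|\Phi^{j+1}-\Phi^j\|\le10kq^k$ for $j\ge2k$.

The number $j$ of moves in $e^{t_0G}$ is Poisson distributed with mean $t_0$, and
\[
\Pr(j<2k)\le4^k\,\mathbb E[2^{-j}]=4^ke^{-t_0/2}=q^k .
\]
Hence $\|Ge^{t_0G}\|\le12kq^k$. The composition law is exact when $s+t\le t_0$. Otherwise $T(s+t)=e^{t_0G}$ and $T(s)T(t)=e^{t'G}$ with $t_0\le t'\le2t_0$. This gives the bound on $\eps(T)$.

Now suppose that a Lindblad generator $L$ has uniform error $\eta<q/(2e)$. Let $\sigma_\pm$ be the long-time averages of $e^{tL}$ applied to the basis states $(\pm,0)$. They are stationary, and they are within $\eta$ in trace norm of the corresponding outputs of $T(t_0)$. Starting at the bottom of a well, the chain changes wells before time $t_0$ with probability at most $t_0q^k$. Its last move is a climb with probability at most $q$. Therefore $Y=\sigma_+-\sigma_-$ satisfies
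\[
\pm\bra{\pm,0}Y\ket{\pm,0}\ge1-q-2t_0q^k-\eta>1/2 .
\]
The positive and negative parts of a Hermitian fixed point of a channel are fixed, and their supports are invariant subspaces \cite[Ch.~6]{Wolf}. Let $\Pi_\pm$ be the projections onto these two orthogonal supports for $Y$. Since $\pm Y\le\Pi_\pm$, we have $\bra{\pm,0}\Pi_\pm\ket{\pm,0}>1/2$.

Let $\Pi$ be either projection. Suppose that $\Pi_{xx}>1/2$ and $p(y|x)>0$, so that $p(y|x)\ge q$. The unit vector $\psi=\Pi\ket x/\sqrt{\Pi_{xx}}$ has $|\langle x|\psi\rangle|^2=\Pi_{xx}$, and $e^L$ keeps it in the range of $\Pi$. Since $t_0\ge1$, the map $T(1)-e^{-1}\Phi$ is completely positive. Hence
\[
\frac\eta2\ge\Tr\big[(I-\Pi)\,T(1)(\ket\psi\bra\psi)\big]\ge\frac qe\,\Pi_{xx}(1-\Pi_{yy}).
\]
This forces $\Pi_{yy}>1/2$. The chain is irreducible on the $2k$ well states, so both $\Pi_+$ and $\Pi_-$ have diagonal entries above $1/2$ on all of them. This contradicts $\Pi_++\Pi_-\le I$. \hfill$\square$

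\smallskip
The mere absence of a dimension-independent bound also follows from the counterexample for almost-idempotent channels $\Phi$ in Ref.~\cite{LLR}, by considering $e^{-t}\id+(1-e^{-t})\Phi$. Theorem 3 exhibits a different obstruction. For small $q$, the plateau $T(t_0)$ has only two slow modes, so by Ref.~\cite{LLR} it is within $O(\eps^{1/3})$ of an idempotent channel. What fails is matching that plateau and the earlier relaxation with one generator.

The last two examples can be approximated uniformly by processes with a time-independent total Hamiltonian, using a standard clock construction \cite{Howland}. Choose a continuous unitary dilation $V(x)$ of $T(x)$, with $V(x)=I$ for $x\le0$. Add a particle on a line to the environment, and put $H_{\rm tot}=V(\hat x)\hat pV(\hat x)^\dagger$, with zero free Hamiltonian for the environment. A wave function $\chi$ supported in $[-w,0]$ produces the process $\int|\chi(x)|^2\,T(\max\{t+x,0\})\,dx$. By uniform continuity it tends to $T(t)$ uniformly as $w\to0$. The limits on $\alpha_d$ therefore also apply to Hamiltonian models.

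\section{Conclusions and Discussions}

For time-homogeneous processes in finite dimension, the measure of Ref.~\cite{HLY} controls the accuracy of a Markovian model. It is equivalent, up to dimensional constants, to the error of the best time-independent master equation. A power of it bounds the error of the best Lindblad equation. Both statements hold at all times, although $N_M$ involves only one reset of the environment. Complete positivity has an unavoidable cost: the error of a general master equation is always $O(N_M)$, whereas that of every Lindblad equation can be of order $N_M^{1/\lfloor d/2\rfloor}$, up to a logarithm.

The results concern the dynamical maps $T(t)$. They do not assert that multi-time statistics are Markovian, which can fail even when the composition law is exact \cite{Milz}. Our proof gives no explicit value of $\alpha_d$, and we do not know whether the best exponent is of order $1/d$. Driven processes, for which $T(t_2,t_1)$ depends on both times, are not treated here.

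\end{document}
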